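\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The smallest singular value of nearly square Toeplitz matrices with discrete random entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $x_j$, $j\in\Z$, be independent copies of any non-constant real random variable, such as a random sign, and let $s_p$ be the smallest singular value of the Toeplitz matrix $\bX=(x_{j-i})_{1\le i\le p,\,1\le j\le n}$. We prove that
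$\Pr\{s_p\le\eps/\sqrt n\}\le\eps\log^{41}n+n^{-20}$
for large $n$, as soon as $n-p\ge\log^{68}n$. No moments are required, and any deterministic Toeplitz matrix may be added to $\bX$. In this generality, the gap $n-p$ cannot be taken of smaller order than $\log n$. For square and symmetric Toeplitz matrices, we obtain a Wegner estimate that reaches the mean eigenvalue spacing up to logarithms. Under a weak moment condition, we also prove a quasi-polynomial lower bound on $s_p$ whenever $n-p\to\infty$, and for $p=n$ when the law has no atoms. The main tool is a decomposition showing that, on each short arc of frequencies, discrete noise contains an independent Gaussian component.
\end{abstract}

\section{Introduction}

Let $x_j$, $j\in\Z$, be independent real random variables. For $p\le n$, form the Toeplitz matrix
\begin{equation}\label{toeplitz}
\bX=\begin{pmatrix}
x_0&x_1&\cdots&x_{n-1}\\
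x_{-1}&x_0&\cdots&x_{n-2}\\
\vdots&\vdots&&\vdots\\
x_{1-p}&x_{2-p}&\cdots&x_{n-p}
\end{pmatrix},
\end{equation}
and denote its singular values by $s_1\ge\dots\ge s_p$. The number $\lambda_p=s_p^2/n$ is the smallest eigenvalue of the sample autocovariance matrix $\bS=\frac1n\bX\bX^\top$. Lower bounds on it are needed for least squares fitting of long autoregressions \citep{berk,ing}, and they control the accuracy with which Toeplitz systems can be solved \citep{pan}.

For matrices with independent entries, the step from Gaussian to discrete distributions was a central advance. Polynomial lower bounds on the smallest singular value of a random sign matrix are due to \citet{rudelson} and \citet{tv09}. \citet{rv08,rv09} then found the correct order for square and rectangular matrices. These proofs use independence of the rows, and they use the $np$ independent entries to pay for nets on the unit sphere. A Toeplitz matrix of signs has dependent rows and contains fewer than $2n$ random bits.

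This paper proves a polynomial lower bound for Toeplitz matrices with an arbitrary entry distribution. It holds for all shapes, apart from a polylogarithmic neighborhood of the square. It has the form known for square matrices with independent entries: $s_p$ is at least $n^{-1/2}$ up to logarithms, with a linear lower tail. For random signs, $s_1=O_{\mathrm P}(\sqrt{n\log n})$ \citep{meckes}, so the condition number of $\bX$ is at most $n\log^{42}n$ with probability tending to one.

The bound is unaffected by adding a deterministic Toeplitz matrix of any size. It is therefore a structured, discrete counterpart of the smoothed analysis of \citet{sst}. For square matrices with independent discrete entries, such bounds must depend on the norm of the deterministic part \citep{tv10}.

Earlier work related to our results falls into three groups. The first concerns circulant matrices, whose singular values are moduli of a random polynomial at roots of unity. Small values of such polynomials were studied by \citet{ks} and \citet{cook}, and the limit law of the smallest singular value of a square circulant was found by \citet{barrera}. \citet{manrique} used circulant embeddings to treat certain rectangular blocks of circulants, and conjectured that random Toeplitz matrices are well conditioned.

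The second group concerns Gaussian Toeplitz matrices. \citet{pan} gave probabilistic estimates in the square case. \citet{senvirag} used spectral averaging to show that the limiting eigenvalue law of symmetric Toeplitz matrices, constructed by \citet{bdj}, has a bounded density.

The third and closest is the paper of \citet{ok}. For Gaussian entries and $p/n\to c\in(0,1]$, they show that $\lambda_p\to0$ faster than any power of $1/\log n$. Their lower bounds on $\lambda_p$ cover circulant matrices only, and they leave non-Gaussian entries open. We know of no earlier polynomial lower bound for \eqref{toeplitz} with discrete entries and $p/n\to1$.

Our results stop short of one natural case. For an exactly square matrix of signs, we bound the number of small singular values, but we do not prove a lower bound on $s_n$ that holds with probability tending to one.

Section \ref{sec:main} states the theorems and explains the ideas behind them. Section \ref{sec:details} gives the proofs, and Section \ref{sec:conclusion} lists what remains open. Five lemmas are proved in the Appendix.

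\section{Main results and proof outlines}\label{sec:main}

We do not need identical distributions. The only hypothesis is the following.

\medskip\noindent\textbf{Assumption A.} \emph{The $x_j$ are independent. There are $\rho\in(0,1/2]$, $b\ge1$ and real numbers $a_j$ such that, for every $j$,}
\[
\Pr\{a_j-b\le x_j\le a_j\}\ge\rho,\qquad \Pr\{a_j+1/b\le x_j\le a_j+b\}\ge\rho .
\]

Every non-constant i.i.d.\ sequence satisfies Assumption A. It continues to do so, with the same $\rho$ and $b$, after any deterministic sequence is added.

Throughout, $L_0$, $n_0$, $C$ and $c$ are positive constants that depend only on $\rho$ and $b$. The parameter $L$ is always an integer, and the main choice is $L=\lceil\log n\rceil$. We write $\cN(t)=\#\{i\le p:s_i\le t\}$. No attempt is made to optimize powers of $L$.

\begin{theorem}\label{thm:main}
Let Assumption A hold, and let $L\ge\max\{L_0,\log n\}$. If $n-p\ge L^{67}$, then for all $t\ge0$,
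\[
\Pr\{s_p\le t\}\le\E\cN(t)\le L^{40}\sqrt n\,t+e^{-20L}.
\]
In particular, if $n\ge n_0$ and $n-p\ge\log^{68}n$, then for all $\eps\ge0$,
\begin{equation}\label{maincor}
\Pr\{s_p\le\eps n^{-1/2}\}=\Pr\{\lambda_p\le\eps^2n^{-2}\}\le\eps\log^{41}n+n^{-20}.
\end{equation}
\end{theorem}

A gap of logarithmic order is necessary for \eqref{maincor}. To see this, take the $x_j$ uniform on $\{0,1\}$ and add a constant $M$ to $x_{n-p+1}$. As $M\to\infty$, $s_p$ converges to the Euclidean norm of the first $n-p+1$ entries of the last row. This norm is zero with probability $2^{-(n-p+1)}$.

The next theorem needs no gap.

\begin{theorem}\label{thm:wegner}
Let Assumption A hold, and let $n\ge n_0$ and $t\ge0$.
\begin{itemize}
\item[(a)] For every $p\le n$, $\;\E\cN(t)\le(1+t\sqrt n)\log^{68}n$.
\item[(b)] For every $E\in\R$, the expected number of eigenvalues of the symmetric matrix $(x_{|i-j|})_{1\le i,j\le n}$ in $[E-t,E+t]$ is at most $(1+t\sqrt n)\log^{68}n$.
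\end{itemize}
\end{theorem}

For random signs, most eigenvalues in (b) lie in an interval of length of order $\sqrt n$. Thus (b) is a Wegner estimate of the right order, up to logarithms, down to the mean spacing $n^{-1/2}$. Changing a single sign perturbs the matrix by an amount of order one in norm, which is far larger than this spacing.

Inside the polylogarithmic neighborhood of the square, we have a quasi-polynomial bound.

\begin{theorem}\label{thm:square}
Let Assumption A hold, let $L\ge\max\{L_0,\log n\}$, and put
$\vartheta=\sup_{j,a}\Pr\{|x_j-a|\le e^{-L}\}$. For every $p\le n$,
\[
\Pr\left\{s_p\le\exp(-L^{2000})\right\}\le\frac{\vartheta^{(n-p+1)/2}}{1-\sqrt\vartheta}+e^{-L}+\Pr\Big\{\max_{-p<j<n}|x_j|>e^L\Big\}.
\]
\end{theorem}

Assumption A gives $\vartheta\le1-\rho$. Suppose that the $x_j$ are i.i.d.\ and non-constant, with $\E|x_0|^\delta<\infty$ for some $\delta>0$, and take $L$ to be a large multiple of $\log n$. Then $s_p\ge\exp(-\log^{2001}n)$ with probability tending to one in two situations:
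\begin{itemize}
\item when $n-p\to\infty$, however slowly;
\item for all $p\le n$, including $p=n$, when the law of $x_0$ has no atoms.
\end{itemize}

All three theorems rest on the following decomposition. For a finitely supported sequence $z$, write $\hat z(\omega)=\sum_jz_je^{\rmi j\omega}$.

\begin{theorem}\label{thm:component}
Let $x_1,\dots,x_N$ satisfy Assumption A, let $L\ge L_0$ and $N\le2e^L$, and fix $\theta\in\R$. Then $x$ can be coupled with random vectors $y,g,z\in\R^N$ so that $g$ is standard normal and independent of $y$, and, with probability at least $1-e^{-26L}$,
\begin{gather*}
x_j=y_j+L^{-6}g_j+z_j\qquad\text{for }1\le j\le N-L^{31},\\
\|z\|_1\le e^{3L},\qquad \sup_{|\omega-\theta|\le L^{-32}}|\hat z(\omega)|\le e^{-26L}.
\end{gather*}
\end{theorem}

The remainder $z$ is not small, and it depends on $g$. It is negligible only on the chosen arc of frequencies. Some coordinates must be left out, because for signs $\hat x(0)$ is an integer and has no Gaussian component.

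\medskip\noindent\textbf{Proof outlines.}

\textbf{About Theorems \ref{thm:main} and \ref{thm:wegner}:} Multiplication by $\bX^\top$ is a truncated convolution with $x$. If $u$ is an approximate null vector, then so is any short filter applied to $u$, at the cost of a few equations and a few extra unknowns. The gap $n-p$ pays for this cost. We choose the filter so that the new vector has its spectrum in a short arc. Such a vector does not feel the remainder $z$ of Theorem \ref{thm:component}. It is therefore an approximate null vector of a matrix with Gaussian noise, to which the averaging argument of \citet{wegner} applies. Frequency-localized vectors also appear in \citet{ok}, where they serve as test vectors for upper bounds on $\lambda_p$.

\textbf{About Theorem \ref{thm:square}:} We compare two realizations that differ only near a corner of the matrix. If both have approximate null vectors, then either their entries nearly agree or one of the null vectors nearly vanishes at that corner. This is a quantitative form of the classical uniqueness argument for linear recurrences. In the second case, we can delete columns and increase $n-p+1$ by a fixed factor. After $O(\log L)$ steps, Theorem \ref{thm:main} applies.

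\textbf{About Theorem \ref{thm:component}:} We may assume $\theta=0$. Near frequency zero, a short block of $x$ is described by its first few moments, and these have much less entropy than the block itself. Their law is therefore almost invariant under adding a moderate integer multiple of a suitable spike. This use of entropy is in the spirit of \citet{kv}. It produces independent discrete Gaussian variables at a sparse set of positions.

We then add continuous noise with vanishing moments, which is invisible near frequency zero. This is the noise shaping of sigma-delta quantization \citep{dd}. The added noise erases the lattice, by the Poisson summation argument familiar from lattice cryptography \citep{mr,peikert}. What remains is a Gaussian vector.

\section{Proof details}\label{sec:details}

The proof of Theorem \ref{thm:component}, in Section \ref{sec:component}, does not use the other three theorems. We write $\|\cdot\|$ for the Euclidean and operator norms, $*$ for convolution, and $\delta_j$ for the unit sequence at $j$. Finite sequences are extended by zero.

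\subsection{Proof details for Theorem \ref{thm:main}}\label{sec:thm1}

We need a Gaussian estimate. It is a version of Wegner's argument; for the symmetric Toeplitz case, compare \citet{senvirag}.

\begin{lemma}\label{lem:gauss}
For a real sequence $w=(w_0,w_1,\dots)$, let $H(w)$ be one of the two symmetric matrices
\[
(w_{i+j})_{0\le i,j<q},\qquad (w_{i-j}+w_{j-i})_{0\le i,j<q}.
\]
Let $y$ be deterministic, let $g$ be standard normal, and let $\sigma>0$. Then the expected number of eigenvalues of $H(y+\sigma g)$ in $[-t,t]$ is at most $4\sqrt q\,t/\sigma$.
\end{lemma}

\textbf{Step 1: localizing the singular vectors.}
Put $d=L^{66}$. Let $\phi$ be the sequence supported on $[-d,d]$ with
\[
\hat\phi(\omega)=\kappa\cos^{2d}(\omega/2),\qquad \kappa^2=16^d\Big/\binom{4d}{2d}\le3L^{33}.
\]
Then $\|\phi\|=1$. Since $\cos(\omega/2)\le e^{-\omega^2/8}$ on $[-\pi,\pi]$,
\begin{equation}\label{tail}
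|\hat\phi(\omega)|\le\kappa e^{-L^2/4}\qquad\text{for }L^{-32}\le|\omega|\le\pi .
\end{equation}
Define $\phi_\theta$ by $\hat\phi_\theta(\omega)=\hat\phi(\omega-\theta)$. By Parseval's identity, every finite sequence $w$ satisfies
\begin{equation}\label{parseval}
\|\phi_\theta*w\|\le\kappa\|w\|,\qquad \int_0^{2\pi}\|\phi_\theta*w\|^2\,\frac{\rmd\theta}{2\pi}=\|w\|^2 .
\end{equation}

For $u$ supported on $[1,p]$, the vector $\bX^\top u$ is the restriction of $x*u$ to $[1,n]$. Let $\nu=\cN(t)$, and let $u_1,\dots,u_\nu$ be orthonormal singular vectors with $\|\bX^\top u_i\|\le t$. Set $v_{i\theta}=\phi_\theta*u_i$ and
\[
I=[1-d,\,p+d],\qquad J=[1+d,\,p+3d],\qquad T(w)=(w_{j-i})_{j\in J,\,i\in I}.
\]
The matrix $T(w)$ is square, of order $q=p+2d\le n$. It involves $w_k$ only for $1-p\le k\le p+4d-1$, and $p+4d-1\le n-1-L^{31}$.

The vector $v_{i\theta}$ is supported on $I$, and $T(x)v_{i\theta}$ is the restriction of $\phi_\theta*(x*u_i)$ to $J$. This restriction uses the values of $x*u_i$ on $[1,n]$ only. Hence \eqref{parseval} gives
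\[
\int_0^{2\pi}\|v_{i\theta}\|^2\frac{\rmd\theta}{2\pi}=1,\qquad
\int_0^{2\pi}\|T(x)v_{i\theta}\|^2\frac{\rmd\theta}{2\pi}\le t^2 .
\]
Put $\tau=t+e^{-25L}$ and
\[
Z_\theta=\sum_{i=1}^\nu\left(\|v_{i\theta}\|^2-\frac{\|T(x)v_{i\theta}\|^2+e^{-50L}}{2\tau^2}\right).
\]
This is a bounded function of $x$ and $\theta$ that does not depend on the choice of the basis $u_i$. It satisfies
\begin{equation}\label{Zbounds}
Z_\theta\le\kappa^2n,\qquad \int_0^{2\pi}Z_\theta\,\frac{\rmd\theta}{2\pi}\ge\frac\nu2 .
\end{equation}

\textbf{Step 2: passing to Gaussian noise.}
Fix $\theta$. Apply Theorem \ref{thm:component} to $x_{1-p},\dots,x_{n-1}$, and put $x'=y+L^{-6}g$. On the event described in that theorem, $T(x)=T(x')+T(z)$. By \eqref{tail},
\begin{equation}\label{invisible}
\|T(z)v_{i\theta}\|\le\sup_\omega|\hat z(\omega)\hat\phi_\theta(\omega)|
\le\kappa\left(e^{-26L}+e^{3L-L^2/4}\right)\le\tfrac12e^{-25L}.
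\end{equation}
No bound on the size of $x$ enters here.

Let $\Pi$ be the orthogonal projection onto the right singular vectors of $T(x')$ with singular values at most $2\tau$. Every vector $v$ satisfies
\[
\|v\|^2\le\|\Pi v\|^2+\frac{\|T(x')v\|^2}{4\tau^2}.
\]
By \eqref{invisible}, $\|T(x')v_{i\theta}\|^2\le2\|T(x)v_{i\theta}\|^2+2e^{-50L}$. The $u_i$ are orthonormal, and convolution with $\phi_\theta$ has norm at most $\kappa$. Therefore, on the same event,
\[
Z_\theta\le\sum_{i=1}^\nu\|\Pi v_{i\theta}\|^2\le\kappa^2\operatorname{rank}\Pi .
\]

Reversing the order of the columns of $T(x')$ produces a symmetric Hankel matrix. Lemma \ref{lem:gauss}, applied conditionally on $y$, gives $\E\operatorname{rank}\Pi\le8L^6\sqrt n\,\tau$. On the exceptional event we use the first bound in \eqref{Zbounds}. Thus
\[
\E Z_\theta\le\kappa^2\left(8L^6\sqrt n\,\tau+ne^{-26L}\right).
\]
The left side depends only on the law of $x$, and not on the coupling. We may therefore integrate over $\theta$ and use \eqref{Zbounds}. Since $n\le e^L$,
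\begin{equation}\label{finalbound}
\E\nu\le6L^{33}\left(8L^6\sqrt n\,\tau+ne^{-26L}\right)\le L^{40}\sqrt n\,t+e^{-20L}.
\end{equation}
Taking $L=\lceil\log n\rceil$ gives \eqref{maincor}.\qed

\subsection{Proof details for Theorem \ref{thm:wegner}}

Take $L=\lceil\log n\rceil$. Part (a) is trivial if $p\le L^{67}$. Otherwise, delete the last $L^{67}$ rows of $\bX$. By interlacing, this lowers $\cN(t)$ by at most $L^{67}$, and Theorem \ref{thm:main} applies to what remains.

For (b), we may assume $E=0$, by shifting $x_0$. We may also assume $n>4d$, where $d=L^{66}$. For a sequence $w$ on $[0,n-1]$, write $\tilde w_j=w_j+w_{-j}$. The sequence $x^\sharp=(x_0/2,x_1,\dots,x_{n-1})$ satisfies Assumption A with $2b$ in place of $b$. The matrix in (b) is $A=(\tilde x^\sharp_{j-i})$.

Suppose that $A$ has $\nu_0$ eigenvalues in $[-t,t]$. In the span of their eigenvectors, the vectors supported on $[2d+1,n-2d]$ form a subspace of dimension $\nu\ge\nu_0-4d$. An orthonormal basis $u_1,\dots,u_\nu$ of this subspace satisfies $\|Au_i\|\le t$.

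Now repeat Section \ref{sec:thm1} with
\[
I=J=[d+1,\,n-d],\qquad T(w)=(\tilde w_{j-i})_{j\in J,\,i\in I},
\]
applying Theorem \ref{thm:component} to $x^\sharp$. The matrix $T(w)$ involves $w_k$ only for $k\le n-1-2d$. The Fourier transform of $\tilde z$ is $2\operatorname{Re}\hat z$, so $\|T(z)v_{i\theta}\|\le e^{-25L}$, which is all that Step 2 needs. Lemma \ref{lem:gauss} is now used for the second of its two matrices. We obtain \eqref{finalbound} again, and hence
\[
\E\nu_0\le4L^{66}+L^{40}\sqrt n\,t+1 .\qquad\qed
\]

\subsection{Proof details for Theorem \ref{thm:square}}

Transposing $\bX$, reversing the columns and relabeling the entries turns it into a Hankel matrix with $n$ rows and $p$ columns. Deleting its first few columns gives a Hankel matrix of the same kind. Let $s(H)$ denote the smallest singular value of a matrix with at least as many rows as columns, and put $s(H)=\infty$ if $H$ has no columns.

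\begin{lemma}\label{lem:corner}
Let $H=(x_{i+j})_{0\le i<n,\;0\le j<n-\ell}$, where $0\le\ell<\min\{n,L^{67}\}$. Let $H'$ be obtained from $H$ by deleting its first $\lceil(\ell+1)/8\rceil$ columns, or all of them if there are fewer. Under the assumptions of Theorem \ref{thm:square}, for $0<\eps\le\exp(-L^{68})$,
\[
\Pr\Big\{s(H)\le\eps^{24},\ s(H')>\eps,\ \max_j|x_j|\le e^L\Big\}\le\vartheta^{(\ell+1)/2},
\]
where the maximum is over the entries of $H$.
\end{lemma}

Set $\ell_0=n-p$ and $\ell_{i+1}=\ell_i+\lceil(\ell_i+1)/8\rceil$. Let $H_i$ be the Hankel matrix with its first $\ell_i-\ell_0$ columns deleted, and let $k$ be the first index with $\ell_k\ge L^{67}$. Since $\ell_i+1\ge(9/8)^i$, we have $k\le569\log L+2$.

Define $\eps_k=\exp(-L^{68})$ and $\eps_i=\eps_{i+1}^{24}$ for $i<k$. Then $24^k\le576L^{1809}$, so $\eps_0\ge\exp(-L^{2000})$.

If $s(H_0)\le\eps_0$, then one of the following holds:
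\begin{itemize}
\item $s(H_k)\le\eps_k$;
\item $s(H_i)\le\eps_i$ and $s(H_{i+1})>\eps_{i+1}$ for some $i<k$.
\end{itemize}
By Theorem \ref{thm:main}, the first event has probability at most $e^{-L}$. By Lemma \ref{lem:corner}, the second event, intersected with $\{\max|x_j|\le e^L\}$, has probability at most
\[
\sum_{\ell\ge n-p}\vartheta^{(\ell+1)/2}=\frac{\vartheta^{(n-p+1)/2}}{1-\sqrt\vartheta}.\qquad\qed
\]

\subsection{Proof details for Theorem \ref{thm:component}}\label{sec:component}

We first treat $\theta=0$, in the following stronger form.

\medskip\noindent\textbf{Claim.} \emph{There is a coupling, with $g$ standard normal and independent of $y$, such that with probability at least $1-e^{-27L}$,}
\[
x_j=y_j+L^{-6}g_j+z_j\ \ (j\le N-L^{15}),\qquad
\|z\|_1\le e^{2L},\qquad \sup_{|\omega|\le L^{-15}}|\hat z(\omega)|\le e^{-27L}.
\]

We may assume $N>L^{15}$. Fix the parameters
\[
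r=30L,\qquad m=L^{10},\qquad h=L^{12},\qquad R=8r^2,\qquad K=\lfloor N/h\rfloor ,
\]
and note that $(R+1)h\le L^{15}$. Divide $[1,Kh]$ into $K$ \emph{cells} of length $h$, and divide each cell into $L^2$ \emph{blocks} of length $m$.

Call a real sequence $f$ \emph{null} if it is supported in an interval of length at most $L^{15}$ and $\sum_jf_jP(j)=0$ for every polynomial $P$ of degree less than $r$. By Taylor's formula, a null sequence satisfies
\begin{equation}\label{null}
|\hat f(\omega)|\le\|f\|_1/r!\le e^{-30L}\|f\|_1\qquad\text{for }|\omega|\le L^{-15}.
\end{equation}

\textbf{Step 1: extracting fair bits.}
We use a Bernoulli decomposition, as in \citet{agkw}. Let $\mu_j^-$ and $\mu_j^+$ be the conditional laws of $x_j$ on the two intervals in Assumption A. The law of $x_j$ is then $\rho\mu_j^-+\rho\mu_j^++(1-2\rho)\mu_j^0$ for some probability measure $\mu_j^0$.

With probability $2\rho$, draw $\alpha_j$ from $\mu_j^-$ and $\alpha_j+\beta_j'$ from $\mu_j^+$. Otherwise draw $\alpha_j$ from $\mu_j^0$ and put $\beta_j'=0$. We can then write $x_j=\alpha_j+\beta_j'\xi_j$, where the $\xi_j$ are independent fair bits in $\{0,1\}$, independent of $(\alpha,\beta')$.

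Round $\beta_j'$ up to $\beta_j\in e^{-r}\Z$. With products of sequences taken coordinatewise,
\begin{equation}\label{rounding}
x=\alpha+\beta\xi+z^{(1)},\qquad \|z^{(1)}\|_1\le Ne^{-30L}.
\end{equation}
Each $\beta_j$ lies in $[1/b,3b]$ with probability $2\rho$, and is zero otherwise.

\textbf{Step 2: extracting discrete Gaussian variables.}
The \emph{discrete Gaussian law with parameter $s$} gives each $k\in\Z$ a mass proportional to $e^{-k^2/(2s^2)}$. Let $\gamma$ be this law with $s=L^2$, conditioned on $|k|\le L^3$. The conditioning changes it by at most $e^{-L^2/3}$ in total variation.

\begin{lemma}\label{lem:block}
Let $\beta_1,\dots,\beta_m\in e^{-r}\Z\cap[0,3b]$ be deterministic, with at least $\rho m$ of them non-zero, and let $\xi$ be uniform on $\{0,1\}^m$. There is an index $j$ with $\beta_j\ne0$, and a coupling of $\xi$ with $\xi^\circ\in\{0,1\}^m$, $\chi\in\{0,1\}$ and $\zeta\sim\gamma$, such that
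\begin{itemize}
\item[(i)] $\zeta$ is independent of $(\xi^\circ,\chi)$, and $\Pr\{\chi=1\}\ge1/2$;
\item[(ii)] the sequence $\beta\xi-\beta\xi^\circ-\chi\zeta\beta_j\delta_j$ is null.
\end{itemize}
\end{lemma}

Conditionally on $(\alpha,\beta)$, apply Lemma \ref{lem:block} independently in each block that has at least $\rho m$ non-zero $\beta_j$. In the other blocks, put $\xi^\circ=\xi$ and $\chi=0$. Call a block \emph{active} if $\chi=1$.

By Chebyshev's inequality, a block has at least $\rho m$ non-zero $\beta_j$ with probability at least $2/3$. So the blocks are active independently, each with probability at least $1/3$. Outside an event of probability $K(2/3)^{L^2}$, every cell therefore contains an active block. On that exceptional event, we set $y=z=0$ and take $g$ independent of everything else.

Otherwise, select the first active block in each cell. For cell $k$, let $j_k$ and $\zeta_k$ be the position and the variable supplied by Lemma \ref{lem:block}. Let $\cF$ be generated by $\alpha$, $\beta$, all the pairs $(\xi^\circ,\chi)$, and the variables $\zeta$ of the blocks that were not selected. Given $\cF$, the positions $j_k$ are fixed and $\zeta=(\zeta_1,\dots,\zeta_K)$ is i.i.d.\ with law $\gamma$.

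Let $B=\operatorname{diag}(\beta_{j_1},\dots,\beta_{j_K})$, and define $\iota:\R^K\to\R^N$ by $\iota w=\sum_kw_k\delta_{j_k}$. On $[1,Kh]$ we have
\begin{equation}\label{stations}
x=y^\circ+\iota B\zeta+z^{(1)}+z^{(2)} .
\end{equation}
Here $y^\circ$ is $\cF$-measurable, and $z^{(2)}$ is a sum of null sequences whose $\ell^1$ norms add up to at most $CN$. From now on we argue conditionally on $\cF$.

\textbf{Step 3: erasing the lattice.}

\begin{lemma}\label{lem:predict}
Let $j$ lie in cell $k$, where $k\le K-R$. There is a vector $c^{(j)}\in\R^K$, supported on $\{k+1,\dots,k+R\}$, such that $\|c^{(j)}\|_1\le2$ and $\delta_j-\iota c^{(j)}$ is null.
\end{lemma}

Let $F$ be the $K\times K$ matrix whose $k$-th column is $\delta_k-c^{(j_k)}$ for $k\le K-R$, and $\delta_k$ for $k>K-R$. The matrix $U=B^{-1}FB$ is lower triangular with unit diagonal. Its absolute column sums are at most $C$, and its absolute row sums are at most $CR$. Schur's test gives $\|U\|\le CL$, so
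\[
\lambda:=L^2/\|U\|\in[cL,L^2].
\]

\begin{lemma}\label{lem:smooth}
Let $U$ be a lower triangular $K\times K$ matrix with unit diagonal, and suppose that $\lambda=s/\|U\|\ge1$. Let $\zeta$ have i.i.d.\ discrete Gaussian coordinates with parameter $s$, and let $\eta$ be an independent standard normal vector. The total variation distance between the law of $\zeta+\lambda U\eta$ and the normal law $N(0,\,s^2I+\lambda^2UU^\top)$ is at most
$2\big[(1+3e^{-\pi^2\lambda^2})^K-1\big]$.
\end{lemma}

Apply Lemma \ref{lem:smooth} with $s=L^2$, allow for the truncation in $\gamma$, and multiply by $B$. We find that $B\zeta+\lambda FB\eta$ is within $e^{-cL^2}$, in total variation, of a centered Gaussian vector whose covariance is at least $L^4b^{-2}I$.

\textbf{Step 4: spreading the Gaussian noise over all positions.}
Put $N'=(K-R)h\ge N-L^{15}$. Let $G$ be the $K\times N'$ matrix with columns $c^{(j)}$. Its absolute column sums are at most $2$, and its absolute row sums are at most $2Rh$. Hence $\|G\|\le CL^7$, and
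\[
L^{-12}GG^\top\le L^4b^{-2}I .
\]
The Gaussian vector of Step 3 can therefore be written as $W+L^{-6}Gg$, where $g\in\R^{N'}$ is standard normal and $W$ is a Gaussian vector independent of $g$. We couple so that
\[
B\zeta+\lambda FB\eta=W+L^{-6}Gg
\]
outside an event of probability $e^{-cL^2}$.

Apply $\iota$ to this identity. The columns of $F$ with $k>K-R$ contribute only at positions beyond $N'$. So on $[1,N']$ we have $\iota B\zeta=\iota W+L^{-6}g+z^{(3)}$, where
\[
z^{(3)}=-L^{-6}\sum_{j\le N'}g_j\big(\delta_j-\iota c^{(j)}\big)
-\lambda\sum_{k\le K-R}\beta_{j_k}\eta_k\big(\delta_{j_k}-\iota c^{(j_k)}\big).
\]
Outside a further event of probability $e^{-cL^2}$, all $|g_j|$ and $|\eta_k|$ are at most $L$. Then $z^{(3)}$ is a sum of null sequences whose $\ell^1$ norms add up to at most $CL^3N$.

Set $y=y^\circ+\iota W$ and $z=z^{(1)}+z^{(2)}+z^{(3)}$, and extend $g$ to $\R^N$ by independent normal coordinates. Given $\cF$ and $W$, the vector $g$ is standard normal, so it is independent of $y$. The identity in the Claim follows from \eqref{stations}. The two bounds on $z$ follow from \eqref{null}, \eqref{rounding} and $N\le2e^L$. The exceptional events have total probability at most $e^{-cL^2}\le e^{-27L}$. This proves the Claim.

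\textbf{Step 5: general $\theta$.}
By Dirichlet's theorem, there is an integer $1\le Q\le L^{16}$ such that $Q\theta$ is within $2\pi L^{-16}$ of $2\pi\Z$. If $|\omega-\theta|\le L^{-32}$, then $Q\omega$ is within $L^{-15}$ of $2\pi\Z$.

Apply the Claim, with independent couplings, to each of the $Q$ subsequences $(x_{a+Qk})_k$, and interleave the results. The decomposition then holds for $j\le N-QL^{15}$. If $z^{[a]}$ is the remainder for the $a$-th subsequence, then
\[
|\hat z(\omega)|\le\sum_a|\widehat{z^{[a]}}(Q\omega)|\le Qe^{-27L}\qquad\text{for }|\omega-\theta|\le L^{-32}.
\]
The bound on $\|z\|_1$ and the exceptional probability are also multiplied by at most $Q$. Since $Q\le L^{16}\le e^L$, Theorem \ref{thm:component} follows.\qed

\section{Conclusion}\label{sec:conclusion}

A Toeplitz matrix with independent, non-degenerate diagonals has smallest singular value at least $n^{-1/2}$, up to logarithms, once its two dimensions differ by a power of $\log n$. This holds for discrete and heavy-tailed entries alike, and for every deterministic Toeplitz shift. The same method counts singular values of square matrices, and eigenvalues of symmetric ones, down to the mean spacing.

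The main open case is the square matrix of signs. The example after Theorem \ref{thm:main} shows that a proof for that case cannot be uniform over shifts. It would also be of interest to make the bound of Theorem \ref{thm:square} polynomial. Finally, we do not claim that $n^{-1/2}$ is the typical size of $s_p$ in the absence of a shift. Its true order for $p/n\to1$ remains to be found.

\appendix
\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:gauss}}
Let $w$ be a non-zero vector for which $D=H(w)$ has rank at most two. For a symmetric matrix $H_0$, Rellich's theorem allows us to label the eigenvalues $\mu_k(s)$ of $H_0+sD$ as real analytic functions of $s$.

If $E$ is not an eigenvalue of $H_0$, then $\det(H_0+sD-EI)$ is a non-zero polynomial in $s$ of degree at most two. So at most two pairs $(k,s)$ satisfy $\mu_k(s)=E$. The change of variables formula gives
\[
\int_\R\sum_k\mathbf 1\{|\mu_k(s)|\le t\}\,|\mu_k'(s)|\,\rmd s\le4t .
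\]
The derivatives attached to an eigenvalue are the eigenvalues of the compression of $D$ to its eigenspace. Hence the integrand is at least $\sum_{|\mu_k|\le t}|u_k^\top Du_k|$, for any orthonormal eigenbasis $(u_k)$.

Fix a measurable choice of real orthonormal eigenbasis for $H(y+\sigma g)$, and condition on the component of $g$ orthogonal to $w$. The coefficient of $w$ in $\sigma g$ has density at most $\|w\|/(\sigma\sqrt{2\pi})$. Therefore
\begin{equation}\label{averaging}
\E\sum_{|\mu_k|\le t}|u_k^\top Du_k|\le\frac{4t\|w\|}{\sigma\sqrt{2\pi}} .
\end{equation}

In the Hankel case, take $w_j=\cos(j\omega+\psi)$ for $0\le j\le2q-2$. Then $D$ has rank at most two, $\|w\|\le\sqrt{2q}$, and $u^\top Du=\operatorname{Re}(e^{\rmi\psi}\hat u(\omega)^2)$. For a unit vector $u$, the average of $|u^\top Du|$ over $\psi$ and $\omega$ equals $2/\pi$. Averaging \eqref{averaging} gives the bound $2\sqrt{\pi q}\,t/\sigma\le4\sqrt q\,t/\sigma$.

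In the Toeplitz case, take $w_0=1/2$ and $w_j=\cos j\omega$ for $1\le j<q$. Then $D=(\cos((i-j)\omega))$ has rank at most two, $\|w\|\le\sqrt q$, and $u^\top Du=|\hat u(\omega)|^2$. This has average one over $\omega$, and \eqref{averaging} again gives the bound.

\subsection*{Proof of Lemma \ref{lem:corner}}
Put $k=\lceil(\ell+1)/8\rceil$, and condition on the $x_j$ with $j>\ell$. Let $x$ and $x'$ be two realizations in the event under consideration. Choose real unit vectors $u,u'$ with
\[
\|H(x)u\|\le\eps^{24},\qquad\|H(x')u'\|\le\eps^{24}.
\]

One of the first $k$ coordinates of $u$ has modulus at least $\eps^2$. This is clear if $H'$ has no columns. Otherwise, suppose it fails, and remove these coordinates from $u$. Since $s(H')>\eps$ and $\|H\|\le ne^L$, we get $\eps/2\le\eps^{24}+ne^L\sqrt k\,\eps^2$, which is false. The same holds for $u'$.

Regard $u$ and $u'$ as polynomials in a variable $\varsigma$, and define
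\[
\Delta(\varsigma)=\sum_{i=0}^\ell(x_{\ell-i}-x'_{\ell-i})\,\varsigma^i,\qquad P=\Delta\,u\,u' .
\]
For $0\le a\le\ell$, the coefficient of $\varsigma^{\ell-a}$ in $P$ equals
\[
\sum_j(x_{a+j}-x'_{a+j})(u*u')_j=\sum_iu_i'\,(H(x)u)_{i+a}-\sum_iu_i\,(H(x')u')_{i+a}.
\]
Its modulus is at most $2\eps^{24}$. The moduli of all the coefficients of $P$ add up to at most $2(\ell+1)ne^L\le2e^{3L}$. Hence, on the circle of radius $\varrho=\eps^{24/(\ell+1)}$,
\begin{equation}\label{Pupper}
|P|\le e^{4L}\eps^{24}.
\end{equation}

Let $\mathcal M(f)$ be the geometric mean of $|f|$ on this circle. It is multiplicative in $f$. For a polynomial $f$ of degree at most $n$ with coefficients $f_i$, Mahler's inequality gives $|f_i|\varrho^i\le\binom ni\mathcal M(f)$. Thus $\mathcal M(f)\ge|f_i|(\varrho/n)^i$.

Suppose that $|x_{\ell-i}-x'_{\ell-i}|>e^{-L}$ for some $i<(\ell+1)/2$. Since $k-1<(\ell+1)/8$ and $\ell+1\le L^{67}$,
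\[
\mathcal M(P)\ge e^{-L}\eps^4(\varrho/n)^{3(\ell+1)/4}\ge\eps^{22}\exp\left(-L-\tfrac34L^{68}\right).
\]
This contradicts \eqref{Pupper}, because $\eps^2\le\exp(-2L^{68})$.

So any two realizations in the event agree to within $e^{-L}$ in $\lceil(\ell+1)/2\rceil$ specified coordinates. By independence, the conditional probability of the event is at most $\vartheta^{(\ell+1)/2}$.

\subsection*{Proof of Lemma \ref{lem:block}}
Put $v_j=\beta_j(1,j,\dots,j^{r-1})$ and $S=\sum_j\xi_jv_j$. Each coordinate of $S$ lies in $e^{-r}\Z\cap[0,3bm^r]$. The Shannon entropy of $S$ is therefore at most $r\log(1+3be^rm^r)\le L^3$.

The $\xi_j$ are independent, so the mutual informations satisfy
\[
\sum_jI(\xi_j;S)\le I(\xi;S)\le L^3 .
\]
Hence some $j$ with $\beta_j\ne0$ has $I(\xi_j;S)\le L^3/(\rho m)=L^{-7}/\rho$.

By Pinsker's inequality, the conditional laws of $S$ given $\xi_j=0$ and given $\xi_j=1$ are within $\tau=(2L^{-7}/\rho)^{1/2}$ in total variation. The second is the translate of the first by $v_j$, and the law of $S$ is their average. The probability mass function $f$ of $S$ thus satisfies
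\[
\sum_s|f(s+v_j)-f(s)|\le2\tau .
\]

Let $f_*(s)=\min_{|k|\le L^3}f(s+kv_j)$. We have
\[
f(s)-f_*(s)\le\sum_{-L^3\le k<L^3}|f(s+(k+1)v_j)-f(s+kv_j)|,
\]
so the total mass of $f_*$ is at least $1-4L^3\tau\ge1/2$. By the definition of $f_*$, the function
\[
f_0(s)=f(s)-\sum_k\gamma(k)f_*(s-kv_j)
\]
is non-negative.

Let $(S^\circ,\chi)$ take the value $(s,1)$ with probability $f_*(s)$, and the value $(s,0)$ with probability $f_0(s)$. Let $\zeta\sim\gamma$ be independent of this pair. Then $S^\circ+\chi\zeta v_j$ has the law of $S$. We may therefore draw $\xi$ from its conditional law given that $S$ equals this value.

Both $f_*$ and $f_0$ are bounded by $f$, so $S^\circ$ is a possible value of $S$. Choose $\xi^\circ\in\{0,1\}^m$, as a function of $S^\circ$, with $\sum_i\xi_i^\circ v_i=S^\circ$. Then (i) and (ii) hold.

\subsection*{Proof of Lemma \ref{lem:predict}}
Let $\Lambda=[(k-1)h,(k+R)h]$. Let $P$ be a real polynomial of degree less than $r$, and put $M=\max_\Lambda|P|$. Markov's inequality for polynomials gives $|P'|\le2r^2M/((R+1)h)$ on $\Lambda$.

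Every point of $\Lambda$ is within $2h$ of one of the points $j_{k+1},\dots,j_{k+R}$. Since $R=8r^2$,
\[
M\le\max_{k<l\le k+R}|P(j_l)|+\frac M2,\qquad\text{and so}\qquad|P(j)|\le2\max_{k<l\le k+R}|P(j_l)| .
\]
By the Hahn--Banach theorem, there are real numbers $c_l$ with $\sum_l|c_l|\le2$ such that $P(j)=\sum_lc_lP(j_l)$ for all such $P$. The interval $\Lambda$ has length at most $L^{15}$, so $\delta_j-\sum_lc_l\delta_{j_l}$ is null.

\subsection*{Proof of Lemma \ref{lem:smooth}}
Let $\varphi_A$ denote the centered normal density with covariance $A$. Put $\Sigma=\lambda^2UU^\top$ and $\Gamma=(s^{-2}I+\Sigma^{-1})^{-1}$. Since $\Sigma\le s^2I$, we have $\Sigma/2\le\Gamma\le s^2I$.

Completing the square shows that the density of $\zeta+\lambda U\eta$ at a point $w$ is
\[
\frac{\sum_{k\in\Z^K}\varphi_{s^2I}(k)\varphi_\Sigma(w-k)}{\sum_{k\in\Z^K}\varphi_{s^2I}(k)}
=\varphi_{s^2I+\Sigma}(w)\,
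\frac{\sum_{k\in\Z^K}\varphi_\Gamma(k-\Gamma\Sigma^{-1}w)}{\sum_{k\in\Z^K}\varphi_{s^2I}(k)} .
\]
By Poisson summation, both sums on the right lie in $[1-\delta,1+\delta]$, where
\[
\delta=\sum_{k\in\Z^K\setminus\{0\}}\exp\left(-\pi^2\lambda^2\|U^\top k\|^2\right).
\]
The ratio of the two densities is thus at least $1-2\delta$, and the total variation distance is at most $2\delta$.

It remains to bound $\delta$. The $i$-th coordinate of $U^\top k$ is $k_i$ plus a linear function of $k_{i+1},\dots,k_K$. Poisson summation also gives, for every real $a$,
\[
\sum_{l\in\Z}e^{-\pi^2\lambda^2(l+a)^2}\le\sum_{l\in\Z}e^{-\pi^2\lambda^2l^2}\le1+3e^{-\pi^2\lambda^2}.
\]
Summing over $k_1$, then over $k_2$, and so on, we obtain $1+\delta\le(1+3e^{-\pi^2\lambda^2})^K$.

\begin{thebibliography}{99}\small
\bibitem[Aizenman et al.(2009)]{agkw} Aizenman, M., Germinet, F., Klein, A. and Warzel, S. (2009). On Bernoulli decompositions for random variables, concentration bounds, and spectral localization. \emph{Probab. Theory Related Fields} 143.
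\bibitem[Barrera and Manrique-Mir\'on(2022)]{barrera} Barrera, G. and Manrique-Mir\'on, P. (2022). The asymptotic distribution of the condition number for random circulant matrices. \emph{Extremes} 25.
\bibitem[Berk(1974)]{berk} Berk, K. N. (1974). Consistent autoregressive spectral estimates. \emph{Ann. Statist.} 2.
\bibitem[Bryc et al.(2006)]{bdj} Bryc, W., Dembo, A. and Jiang, T. (2006). Spectral measure of large random Hankel, Markov and Toeplitz matrices. \emph{Ann. Probab.} 34.
\bibitem[Cook and Nguyen(2021)]{cook} Cook, N. A. and Nguyen, H. H. (2021). Universality of the minimum modulus for random trigonometric polynomials. \emph{Discrete Analysis}.
\bibitem[Daubechies and DeVore(2003)]{dd} Daubechies, I. and DeVore, R. (2003). Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order. \emph{Ann. of Math.} 158.
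\bibitem[Ing and Wei(2003)]{ing} Ing, C.-K. and Wei, C.-Z. (2003). On same-realization prediction in an infinite-order autoregressive process. \emph{J. Multivariate Anal.} 85.
\bibitem[Kaimanovich and Vershik(1983)]{kv} Kaimanovich, V. A. and Vershik, A. M. (1983). Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.} 11.
\bibitem[Konyagin and Schlag(1999)]{ks} Konyagin, S. V. and Schlag, W. (1999). Lower bounds for the absolute value of random polynomials on a neighborhood of the unit circle. \emph{Trans. Amer. Math. Soc.} 351.
\bibitem[Manrique-Mir\'on(2022)]{manrique} Manrique-Mir\'on, P. (2022). Random Toeplitz matrices: the condition number under high stochastic dependence. \emph{Random Matrices Theory Appl.} 11. arXiv:2005.09775.
\bibitem[Meckes(2007)]{meckes} Meckes, M. W. (2007). On the spectral norm of a random Toeplitz matrix. \emph{Electron. Commun. Probab.} 12.
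\bibitem[Micciancio and Regev(2007)]{mr} Micciancio, D. and Regev, O. (2007). Worst-case to average-case reductions based on Gaussian measures. \emph{SIAM J. Comput.} 37.
\bibitem[Onatski and Kargin(2026)]{ok} Onatski, A. and Kargin, V. (2026). The smallest singular value of large random rectangular Toeplitz and circulant matrices. \emph{Electron. J. Probab.} 31. arXiv:2412.17091.
\bibitem[Pan et al.(2015)]{pan} Pan, V. Y., Svadlenka, J. and Zhao, L. (2015). Estimating the norms of random circulant and Toeplitz matrices and their inverses. \emph{Linear Algebra Appl.} 468.
\bibitem[Peikert(2010)]{peikert} Peikert, C. (2010). An efficient and parallel Gaussian sampler for lattices. In \emph{Advances in Cryptology, CRYPTO 2010}.
\bibitem[Rudelson(2008)]{rudelson} Rudelson, M. (2008). Invertibility of random matrices: norm of the inverse. \emph{Ann. of Math.} 168.
\bibitem[Rudelson and Vershynin(2008)]{rv08} Rudelson, M. and Vershynin, R. (2008). The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.} 218.
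\bibitem[Rudelson and Vershynin(2009)]{rv09} Rudelson, M. and Vershynin, R. (2009). Smallest singular value of a random rectangular matrix. \emph{Comm. Pure Appl. Math.} 62.
\bibitem[Sankar et al.(2006)]{sst} Sankar, A., Spielman, D. A. and Teng, S.-H. (2006). Smoothed analysis of the condition numbers and growth factors of matrices. \emph{SIAM J. Matrix Anal. Appl.} 28.
\bibitem[Sen and Vir\'ag(2011)]{senvirag} Sen, A. and Vir\'ag, B. (2011). Absolute continuity of the limiting eigenvalue distribution of the random Toeplitz matrix. \emph{Electron. Commun. Probab.} 16.
\bibitem[Tao and Vu(2009)]{tv09} Tao, T. and Vu, V. (2009). Inverse Littlewood--Offord theorems and the condition number of random discrete matrices. \emph{Ann. of Math.} 169.
\bibitem[Tao and Vu(2010)]{tv10} Tao, T. and Vu, V. (2010). Smooth analysis of the condition number and the least singular value. \emph{Math. Comp.} 79.
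\bibitem[Wegner(1981)]{wegner} Wegner, F. (1981). Bounds on the density of states in disordered systems. \emph{Z. Phys. B} 44.
\end{thebibliography}

\end{document}
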